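\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\pcoh}{\mathbf{Pcoh}_!}
\newcommand{\cstab}{\mathbf{Cstab}}
\newcommand{\cstabm}{\mathbf{Cstab}_m}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cl}{\mathsf{P}}
\newcommand{\mfin}{\mathcal{M}_{\mathrm{f}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fm}{\mathcal{F}^m}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Probabilistic Stable Functions are Power Series:\\ a Short Proof by Newton's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crubill\'e proved that the category $\pcoh$ of probabilistic coherence spaces embeds into the category $\cstabm$ of measurable cones and measurable stable functions, by a full and faithful cartesian closed functor. Her proof rests on McMillan's theory of absolutely monotone functions on abstract domains. We give a short and self-contained proof. On a grid, Newton's formula writes a stable function as a finite sum of non-negative terms, and a single inequality lets the mesh tend to zero. The same argument extends her Bernstein theorem from directed-complete lattice cones to all sequentially complete cones.
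\end{abstract}

\section{Introduction}

The semantics of higher-order probabilistic programs depends on the distributions they may use. For \emph{discrete} distributions, the probabilistic coherence spaces of Danos and Ehrhard~\cite{DE} interpret programs as power series with non-negative coefficients. They form a cartesian closed category $\pcoh$, which is fully abstract for probabilistic PCF~\cite{EPTfa}. For \emph{continuous} distributions, Ehrhard, Pagani and Tasson~\cite{EPT} introduced the category $\cstab$ of cones and stable functions, and its measurable refinement $\cstabm$. A stable function is not given by coefficients: it is a bounded Scott-continuous function whose finite differences are all non-negative.

It was conjectured in~\cite{EPT} that the continuous model is a conservative extension of the discrete one. Crubill\'e~\cite{Cru} proved this by building a full and faithful cartesian closed functor $\pcoh\to\cstabm$, and her theorem is part of the background of later work on cones~\cite{Ehr,EG}. Its main step is to show that stable functions between probabilistic coherence spaces are power series. For this she defines derivatives as infima over directed sets of partitions, proves that they are multilinear, and shows that the Taylor remainder vanishes by means of several results of McMillan~\cite{McM}. Measurability at function types then takes a further argument, which differentiates series in several variables.

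Here we read the coefficients of the series directly from the finite differences. No partitions, derivatives or remainder functions are needed for the embedding, and no form of Bernstein's theorem is quoted. Each coefficient comes out as a limit of finite linear combinations of values of the function, which settles measurability at once. From the literature we take only the definitions of the three categories and of their cartesian closed structures, as recalled below from~\cite{DE,EPT}.

The tools are classical. That non-negative differences force a power series expansion is due to Bernstein~\cite{Ber14,Ber29}; see~\cite[Ch.~IV]{Wid} and~\cite[\S VII.2]{Fel} for one variable, \cite{Res} and the appendix of~\cite{BGKP} for several variables, and~\cite{McM,Wel} for abstract settings. We claim no novelty for the finite-dimensional statement or for the use of Newton's formula. A version of that formula for arbitrary partitions appears in~\cite{McM,Cru}, as does the fact that refining a partition decreases a sum of differences, of which Lemma~\ref{lem:halving} is a special case. We also keep from~\cite{Cru} the functor itself, the approximation by vectors of finite support, and the idea of obtaining measurability from pointwise limits.

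In summary, Sections~\ref{sec:cones} to~\ref{sec:meas} give a complete proof of the embedding theorem (Theorems~\ref{th:cstab} and~\ref{th:main}), with all the analysis contained in Proposition~\ref{prop:bernstein}. Section~\ref{sec:general}, which that proof does not use, recovers the Extended Bernstein Theorem of~\cite{Cru} under weaker hypotheses.

\section{From Finite Differences to Power Series: an Overview}

We first describe the idea for a stable function $g:[0,1]\to\Rp$. Write $\Delta_hg(x)=g(x+h)-g(x)$. If $x$ is a multiple of $h$, Newton's formula is the finite identity
\[
g(x)=\sum_{0\le k\le x/h}c^h_k\cdot x(x-h)\cdots(x-(k-1)h),
\qquad c^h_k=\frac{\Delta_h^kg(0)}{k!\,h^k}.
\]
Its terms are non-negative. When $h$ is repeatedly halved, $c^h_k$ decreases to a limit $c_k$, so the $k$-th term tends to $c_kx^k$. The only danger is that some mass escapes towards $k=\infty$. This can happen for functions that are not Scott-continuous: the indicator function of $\{1\}$ has non-negative differences, and all its $c_k$ are $0$.

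However, replacing $x$ by $\theta x$, with $\theta<1$, multiplies the $k$-th term by at most $\theta^k$. At the point $\theta x$, the terms of order greater than $K$ therefore add up to at most $\theta^Kg(x)$, \emph{whatever the mesh}. This gives $g(\theta x)\le\sum_kc_kx^k\le g(x)$, and Scott-continuity closes the gap. The argument does not depend on the number of variables, so we will run it directly on a probabilistic coherence space.

\section{Cones and Stable Functions}\label{sec:cones}

The definitions in this section are those of~\cite{EPT}, with differences written as operators.

\subsection{Cones}

\begin{definition}
A \emph{cone} is a cancellative $\Rp$-semimodule $C$ with a map $\norm{\cdot}:C\to\Rp$ that vanishes only at $0$ and satisfies $\norm{\lambda x}=\lambda\norm x$ and $\norm x\le\norm{x+y}\le\norm x+\norm y$. We write $x\le y$ when $y=x+z$ for some $z\in C$, and $\B C=\{x\mid\norm x\le1\}$. The cone is \emph{sequentially complete} if every non-decreasing sequence in $\B C$ has a least upper bound, and this bound lies in $\B C$.
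\end{definition}

By cancellativity, $C$ is the positive cone of the ordered vector space $C-C$ of its formal differences. All subtractions below take place in that space.

\subsection{Finite Differences and Stable Functions}

Let $C,D$ be cones. For $u\in C$ and $f:C\to D-D$, put $\Delta_uf(x)=f(x+u)-f(x)$. Since $1+\Delta_u$ is the translation by $u$, these linear operators commute, and
\begin{equation}\label{eq:shift}
1+\Delta_{u+v}=(1+\Delta_u)(1+\Delta_v).
\end{equation}
To apply them to a function defined on $\B C$, we extend it by $0$. The added values play no role in the next definition.

\begin{definition}
A function $f:\B C\to D$ is \emph{pre-stable} if
\[
\Delta_{u_1}\cdots\Delta_{u_k}f(x)\ge0\qquad\text{whenever }x+u_1+\dots+u_k\in\B C .
\]
It is \emph{stable} if it is also bounded in norm and \emph{Scott-continuous}, that is, it preserves least upper bounds of non-decreasing sequences. The category $\cstab$ has the sequentially complete cones as objects, and the stable functions with $f(\B C)\subseteq\B D$ as morphisms from $C$ to $D$.
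\end{definition}

This category is cartesian closed~\cite{EPT}. The product $\prod_iC_i$ is the cone of norm-bounded families, and $C\Rightarrow D$ is the cone of stable functions $\B C\to D$. Both have pointwise operations and the supremum norm. Projections, pairing, evaluation and currying are defined as for sets.

Throughout the paper, the mesh $h$ ranges over the sequence $1,\frac12,\frac14,\dots$ For $u_1,\dots,u_k\in C$ we consider the difference quotients
\[
Q_hf(u_1,\dots,u_k)=h^{-k}\,\Delta_{hu_1}\cdots\Delta_{hu_k}f(0).
\]

\begin{lemma}\label{lem:halving}
Let $f:\B C\to D$ be pre-stable. If $h(u_1+\dots+u_k)\in\B C$, then
\[
0\le Q_{h/2}f(u_1,\dots,u_k)\le Q_hf(u_1,\dots,u_k).
\]
\end{lemma}
\begin{proof}
Put $v_i=\frac h2u_i$. By~\eqref{eq:shift}, $\Delta_{hu_i}=2\Delta_{v_i}+\Delta_{v_i}^2$. Expanding the product writes $\Delta_{hu_1}\cdots\Delta_{hu_k}f(0)$ as a sum of positive multiples of differences at $0$, each with increments adding up to at most $2\sum_iv_i\in\B C$. All these terms are non-negative, and one of them is $2^k\Delta_{v_1}\cdots\Delta_{v_k}f(0)$.
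\end{proof}

The next remark will spare us from checking that inverse maps are stable.

\begin{lemma}\label{lem:iso}
A linear bijection $\phi:C\to D$ between sequentially complete cones, such that $\phi(\B C)=\B D$, restricts to an isomorphism of $\cstab$.
\end{lemma}
\begin{proof}
The order is defined from the addition, so $\phi$ is an order isomorphism and preserves least upper bounds. Its differences of order one are the values $\phi(u)\ge0$, and those of higher order vanish. Hence $\phi$ gives a morphism, and so does $\phi^{-1}$ by symmetry.
\end{proof}

\section{$\pcoh$ is a Full Subcategory of $\cstab$}\label{sec:pcs}

\subsection{Probabilistic Coherence Spaces and their Cones}

For a countable set $A$ and $U\subseteq\Rp^A$, let $U^\perp=\{y\in\Rp^A\mid\sum_ax_ay_a\le1\text{ for all }x\in U\}$.

\begin{definition}[from~\cite{DE}]
A \emph{probabilistic coherence space} (PCS) $X$ consists of a countable set $|X|$ and a set $\cl X\subseteq\Rp^{|X|}$ such that $\cl X^{\perp\perp}=\cl X$ and $0<\sup_{x\in\cl X}x_a<\infty$ for all $a\in|X|$.
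\end{definition}

As an orthogonal, $\cl X$ is convex, downward closed, and closed under coordinatewise suprema of non-decreasing sequences. It follows that $C_X=\bigcup_{\lambda>0}\lambda\,\cl X$, with $\norm x=\inf\{\lambda>0\mid x\in\lambda\,\cl X\}$, is a sequentially complete cone with unit ball $\cl X$. Its order and its suprema are coordinatewise. It contains the basis vectors $e_a$, hence all non-negative vectors of finite support.

Let $\mfin(|X|)$ be the set of finite multisets over $|X|$. We identify $\mu=[a_1,\dots,a_k]$ with the vector $e_{a_1}+\dots+e_{a_k}\in C_X$, and we write $|\mu|=k$, $\mu!=\prod_a\mu_a!$ and $x^\mu=\prod_ax_a^{\mu_a}$. We use the following description of the Kleisli category $\pcoh$, from~\cite{DE}.
\begin{itemize}
\item A morphism from $X$ to $Y$ is a matrix $t\in\Rp^{\mfin(|X|)\times|Y|}$ such that $\widehat t(x)_b=\sum_\mu t_{\mu,b}\,x^\mu$ defines a function $\widehat t:\cl X\to\cl Y$. The map $t\mapsto\widehat t$ respects identities and composition.
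\item The product of a countable family $(X_i)_i$ is indexed by the disjoint union of the $|X_i|$. The set $\cl(\prod_iX_i)$ consists of the vectors whose restriction to each $|X_i|$ is in $\cl X_i$, and the projections act by restriction.
\item The exponential is given by $|X\Rightarrow Y|=\mfin(|X|)\times|Y|$ and $\cl(X\Rightarrow Y)=\pcoh(X,Y)$. Evaluation acts by $(t,x)\mapsto\widehat t(x)$.
\end{itemize}

\begin{lemma}\label{lem:functor}
Setting $\F X=C_X$ and $\F t=\widehat t$ defines a faithful functor $\F:\pcoh\to\cstab$.
\end{lemma}
\begin{proof}
By the binomial formula, $\Delta_u$ preserves polynomials with non-negative coefficients. So monomials are pre-stable, and by summation so is $\widehat t$. It is Scott-continuous by monotone convergence. For every finite $A\subseteq|X|$, the set $\cl X$ contains a cube $[0,\varepsilon]^A$ with $\varepsilon>0$. A power series in finitely many variables that converges on such a cube is determined by its values there, so $\widehat t$ determines $t$.
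\end{proof}

\subsection{Bernstein's Theorem on a Probabilistic Coherence Space}

Let $g:\cl X\to\Rp$ be stable. For $\mu=[a_1,\dots,a_k]$, put
\begin{equation}\label{eq:coef}
c^h_\mu(g)=\frac1{\mu!}\,Q_hg(e_{a_1},\dots,e_{a_k}),
\qquad
c_\mu(g)=\lim_{h\to0}c^h_\mu(g).
\end{equation}
The limit exists in $\Rp$: by Lemma~\ref{lem:halving}, the sequence is non-negative and non-increasing as soon as $h\mu\in\cl X$.

\begin{proposition}\label{prop:bernstein}
For every stable $g:\cl X\to\Rp$ and every $x\in\cl X$, we have $g(x)=\sum_\mu c_\mu(g)\,x^\mu$.
\end{proposition}
\begin{proof}
We drop $g$ from the notation of the coefficients. Suppose first that $x$ is \emph{dyadic}, meaning that its support is finite and its coordinates are dyadic rationals. For all small $h$ we then have $x=h\kappa$ for some multiset $\kappa$, and~\eqref{eq:shift} gives $1+\Delta_x=\prod_a(1+\Delta_{he_a})^{\kappa_a}$. Expanding by the binomial formula, applying to $g$ and evaluating at $0$, we obtain Newton's formula:
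\begin{equation}\label{eq:newton}
g(x)=\sum_\mu c^h_\mu\,p^h_\mu(x),
\qquad\text{where}\quad
p^h_\mu(x)=\prod_a\ \prod_{0\le j<\mu_a}\max(x_a-jh,\,0).
\end{equation}
Indeed, $p^h_\mu(x)=\mu!\,h^{|\mu|}\prod_a\binom{\kappa_a}{\mu_a}$. This vanishes unless $h\mu\le x$, and in that case $c^h_\mu\ge0$. So~\eqref{eq:newton} is a finite sum of non-negative terms.

Fix $K\in\NN$ and a dyadic rational $\theta\in(0,1)$. For small $h$, formula~\eqref{eq:newton} holds at both $x$ and $\theta x$. Since $\theta x_a-jh\le\theta(x_a-jh)$, we have $0\le p^h_\mu(\theta x)\le\theta^{|\mu|}p^h_\mu(x)$. Hence the terms of $g(\theta x)$ with $|\mu|>K$ add up to at most $\theta^Kg(x)$, and each of the others is at most the corresponding term of $g(x)$. Therefore
\begin{equation}\label{eq:sandwich}
g(\theta x)-\theta^Kg(x)\ \le\ \sum_{|\mu|\le K}c^h_\mu\,p^h_\mu(x)\ \le\ g(x).
\end{equation}
Only multisets over the support of $x$ contribute to the middle sum, so it ranges over a finite set independent of $h$. As $h\to0$, each of its terms tends to $c_\mu x^\mu$. Letting $h\to0$ and then $K\to\infty$, we get
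\[
g(\theta x)\le\sum_\mu c_\mu x^\mu\le g(x).
\]
Now let $\theta$ increase to $1$. By Scott-continuity of $g$, the claim holds at $x$.

An arbitrary $x\in\cl X$ is the supremum of a non-decreasing sequence of dyadic vectors: enumerate $|X|$, keep the first $n$ coordinates of $x$, and round them down to multiples of $2^{-n}$. Both sides of the claimed equality commute with this supremum, the left one by hypothesis and the right one by monotone convergence.
\end{proof}

\subsection{$\F$ is Full and Cartesian Closed}

\begin{theorem}\label{th:cstab}
The functor $\F:\pcoh\to\cstab$ is full and faithful, and it preserves countable products and exponentials.
\end{theorem}
\begin{proof}
Let $g\in\cstab(C_X,C_Y)$. Each coordinate $g_b:\cl X\to\Rp$ is stable. By Proposition~\ref{prop:bernstein}, the matrix $t_{\mu,b}=c_\mu(g_b)$ satisfies $\widehat t=g$. In particular $\widehat t$ maps $\cl X$ into $\cl Y$, so $t\in\pcoh(X,Y)$. Thus $\F$ is full, and it is faithful by Lemma~\ref{lem:functor}.

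The canonical comparison morphisms for products and exponentials are the restrictions to unit balls of the linear maps
\[
\Psi:C_{\prod_iX_i}\to\prod_iC_{X_i},\quad x\mapsto(x|_{|X_i|})_i,
\qquad\qquad
\Upsilon:C_{X\Rightarrow Y}\to(C_X\Rightarrow C_Y),\quad t\mapsto\widehat t.
\]
Each is a bijection between the unit balls. For $\Psi$ this is the definition of the product, and for $\Upsilon$ it says that $\F$ is full and faithful. By scaling, each is a bijection between the cones, and Lemma~\ref{lem:iso} applies.
\end{proof}

\section{Taking Measurability into Account}\label{sec:meas}

\subsection{Measurable Cones}

\begin{definition}[from~\cite{EPT}]
A \emph{measurable cone} is a sequentially complete cone $C$ with, for each $k\in\NN$, a set of \emph{tests} of arity $k$. A test $l$ assigns to each $r\in\RR^k$ a linear Scott-continuous map $l(r):C\to\Rp$, in such a way that $r\mapsto l(r)(x)$ is Borel measurable for every $x$. The zero map is a test, and tests are closed under precomposition with measurable maps $\RR^p\to\RR^k$.

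A \emph{path} is a norm-bounded map $\gamma:\RR^n\to C$ such that $(r,s)\mapsto l(r)(\gamma(s))$ is measurable for every test $l$. It is \emph{unitary} if its values lie in $\B C$. A stable function $f$ is \emph{measurable} if $f\circ\gamma$ is a path for every unitary path $\gamma$. Measurable cones, with the measurable morphisms of $\cstab$, form the category $\cstabm$.
\end{definition}

This category is cartesian closed, with the same structural maps as $\cstab$~\cite{EPT}. The tests of a finite product are the maps $r\mapsto\big((x_i)_i\mapsto\sum_il_i(r)(x_i)\big)$, where $l_i$ is a test of the $i$-th factor. The exponential $C\Rightarrow_mD$ is the cone of measurable stable functions. Its tests are given by
\[
(\delta\triangleright l)(r)(f)=l(r)\big(f(\delta(r))\big),
\]
where $\delta$ is a unitary path of $C$ and $l$ is a test of $D$ of the same arity.

As in~\cite{Cru}, we let $\Fm X$ be the cone $C_X$ whose tests, in each arity, are $0$ and the coordinates $\epsilon_a(r)(x)=x_a$. Its paths are thus the bounded maps all of whose coordinates are measurable.

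\subsection{The Embedding $\Fm:\pcoh\to\cstabm$}

\begin{lemma}\label{lem:auto}
Every stable function $g:\cl X\to C_Y$ is measurable from $\Fm X$ to $\Fm Y$.
\end{lemma}
\begin{proof}
As $\Upsilon$ is onto, $g=\widehat t$ for some $t\in C_{X\Rightarrow Y}$. For a unitary path $\delta$, the map $g\circ\delta$ is bounded, and its coordinates $r\mapsto\sum_\mu t_{\mu,b}\,\delta(r)^\mu$ are countable sums of measurable functions.
\end{proof}

In particular, the underlying cone of $\Fm X\Rightarrow_m\Fm Y$ is the whole of $C_X\Rightarrow C_Y$. It remains to compare paths.

\begin{lemma}\label{lem:paths}
A map $\gamma:\RR^n\to C_{X\Rightarrow Y}$ is a path of $\Fm(X\Rightarrow Y)$ if and only if $\Upsilon\circ\gamma$ is a path of $\Fm X\Rightarrow_m\Fm Y$.
\end{lemma}
\begin{proof}
Since $\Upsilon$ is a linear bijection that matches the unit balls, $\gamma$ is bounded exactly when $\Upsilon\circ\gamma$ is. For a unitary path $\delta$ of $\Fm X$ and $b\in|Y|$, we have
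\begin{equation}\label{eq:test}
(\delta\triangleright\epsilon_b)(r)\big(\Upsilon(\gamma(s))\big)=\sum_\mu\gamma(s)_{\mu,b}\,\delta(r)^\mu .
\end{equation}
If $\gamma$ is a path, this is measurable in $(r,s)$, so $\Upsilon\circ\gamma$ is a path.

Conversely, suppose that $\Upsilon\circ\gamma$ is a path. Fix $b$, and let $g_s:\cl X\to\Rp$ be the $b$-th coordinate of $\Upsilon(\gamma(s))$. Taking $\delta$ constant in~\eqref{eq:test} shows that $s\mapsto g_s(x)$ is measurable for each $x\in\cl X$. Now $c^h_\mu(g_s)$ is a finite linear combination of such values, with points and weights independent of $s$. By Proposition~\ref{prop:bernstein} and the uniqueness of coefficients, $\gamma(s)_{\mu,b}=\lim_{h\to0}c^h_\mu(g_s)$, which is therefore measurable in $s$.
\end{proof}

\begin{theorem}[Crubill\'e]\label{th:main}
With $\Fm t=\widehat t$, we obtain a full and faithful cartesian closed functor $\Fm:\pcoh\to\cstabm$.
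\end{theorem}
\begin{proof}
Lemma~\ref{lem:auto} gives $\cstabm(\Fm X,\Fm Y)=\cstab(\F X,\F Y)$, so $\Fm$ is a full and faithful functor by Theorem~\ref{th:cstab}. The comparison morphisms are again $\Psi$ and $\Upsilon$. They are isomorphisms of $\cstab$, so it is enough that they preserve and reflect paths. For $\Upsilon$ this is Lemma~\ref{lem:paths}. For $\Psi$, note that each test of a finite product $\prod_i\Fm X_i$ is a finite sum of coordinates, and that each coordinate is a test. So on both sides the paths are the bounded maps with measurable coordinates.
\end{proof}

\section{Bernstein's Theorem on Arbitrary Cones}\label{sec:general}

The Extended Bernstein Theorem of~\cite{Cru} says that a pre-stable function between directed-complete lattice cones equals its Taylor series at $0$ on the open unit ball. There, the derivative at $0$ in directions $u_1,\dots,u_k$ with $\sum_iu_i\in\B C$ is defined, following~\cite{McM}, as the infimum of the sums
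\begin{equation}\label{eq:partition}
\sum_{y_1\in\pi_1}\cdots\sum_{y_k\in\pi_k}\Delta_{y_1}\cdots\Delta_{y_k}f(0),
\end{equation}
where each $\pi_i$ ranges over the finite multisets of elements of $C$ with sum $u_i$. We now prove this theorem without the lattice and directed-completeness hypotheses.

In this section, $C$ is any cone, $D$ is a sequentially complete cone, and $f:\B C\to D$ is pre-stable. We need two facts about limits in $D$.
\begin{enumerate}
\item[(a)] Every non-increasing sequence $(a_n)$ of $D$ has an infimum in $D-D$, and it lies in $D$. Indeed, $(a_0-a_n)$ is non-decreasing and norm-bounded. Its supremum in $D$ is also its supremum in $D-D$, because any upper bound is non-negative. So the infimum is $a_0-\sup_n(a_0-a_n)\ge0$. As in any ordered vector space, such infima commute with finite sums and with non-negative scalars.
\item[(b)] If $v\in D-D$, $a\in D$ and $v\le\varepsilon a$ for all $\varepsilon>0$, then $v\le0$. Indeed, $v\le\inf_na/n$, and this infimum has norm $0$.
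\end{enumerate}
By Lemma~\ref{lem:halving} and~(a), for all $u_1,\dots,u_k\in C$ we may define
\[
d^kf(u_1,\dots,u_k)=\inf\big\{Q_hf(u_1,\dots,u_k)\ \big|\ h(u_1+\dots+u_k)\in\B C\big\}\in D .
\]

\begin{lemma}\label{lem:deriv}
The map $d^kf:C^k\to D$ is symmetric and $k$-linear. When $\sum_iu_i\in\B C$, the element $d^kf(u_1,\dots,u_k)$ is the infimum of the sums~\eqref{eq:partition}.
\end{lemma}
\begin{proof}
Symmetry holds because the operators $\Delta_u$ commute. By~\eqref{eq:shift},
\[
Q_hf(u+v,\vec w)=Q_hf(u,\vec w)+Q_hf(v,\vec w)+h\,Q_hf(u,v,\vec w).
\]
All four terms are eventually non-increasing, and the last one has infimum $0$ by~(b). So $L=d^kf(\cdot,\vec w)$ is additive by~(a). It is therefore monotone and commutes with non-negative rationals. For rationals $0\le p\le\lambda\le q$, both $L(\lambda u)$ and $\lambda L(u)$ lie between $pL(u)$ and $qL(u)$, so they are equal by~(b).

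Each term of~\eqref{eq:partition} is $Q_1f(y_1,\dots,y_k)\ge d^kf(y_1,\dots,y_k)$. By additivity, $d^kf(\vec u)$ is thus a lower bound of these sums. It is the greatest one, because cutting each $u_i$ into $1/h$ equal parts gives the sum $Q_hf(\vec u)$.
\end{proof}

\begin{theorem}\label{th:general}
For every $x\in C$ with $\norm x<1$, we have
$\displaystyle f(x)=\sup_{K\in\NN}\ \sum_{k=0}^K\frac1{k!}\,d^kf(x,\dots,x)$.
\end{theorem}
\begin{proof}
Write $d_k=d^kf(x,\dots,x)$ and $q^h_k=Q_hf(x,\dots,x)$, with $k$ arguments, and let $S_K=\sum_{k\le K}d_k/k!$. Choose a dyadic rational $\rho>1$ with $\rho x\in\B C$. Take $N=1/h\ge K$ large enough for $\rho N$ to be an integer. Expanding $(1+\Delta_{hx})^N$ and $(1+\Delta_{hx})^{\rho N}$ gives
\[
f(x)=\sum_{k\le N}\binom Nkh^kq^h_k,
\qquad
f(\rho x)=\sum_{k\le\rho N}\binom{\rho N}kh^kq^h_k,
\]
where $q^h_k\ge d_k\ge0$ in every term. Since $\binom Nk\le\rho^{-k}\binom{\rho N}k$, the terms of $f(x)$ with $k>K$ add up to at most $\rho^{-K}f(\rho x)$. As $\binom Nkh^k\le1/k!$, we obtain
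\[
\sum_{k\le K}\binom Nkh^k\,d_k\ \le\ f(x)\ \le\ \sum_{k\le K}\frac{q^h_k}{k!}+\rho^{-K}f(\rho x).
\]
Let $h\to0$, so that $\binom Nkh^k\to1/k!$. Using~(b) on the left and~(a) on the right, we get
\[
S_K\le f(x)\le S_K+\rho^{-K}f(\rho x).
\]
So $f(x)$ is an upper bound of the $S_K$. Any upper bound $w$ satisfies $f(x)-w\le\rho^{-K}f(\rho x)$ for all $K$, hence $f(x)\le w$ by~(b).
\end{proof}

\section{Conclusion}

The embedding of $\pcoh$ into $\cstabm$ reduces to Newton's formula and the estimate~\eqref{eq:sandwich}. The explicit coefficients~\eqref{eq:coef} give both fullness and the agreement of the measurable structures at function types. Since only monotone sequences occur in the argument, Theorem~\ref{th:general} also yields Taylor expansions on the cones that interpret continuous higher-order types, which the method of~\cite{Cru} left aside. On such cones it gives multilinear maps, with no matrix representation. These maps need not preserve integrals, so stable functions remain more general than the analytic functions of Ehrhard and Geoffroy~\cite{EG}.

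\end{document}
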